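\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbf T}
\newcommand{\PP}{\mathsf P}
\newcommand{\QQ}{\mathsf Q}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\lin}{\phi^{\mathrm{lin}}}
\newcommand{\tp}{\tilde\varphi}
\title{The Vlasov-Nordstr\"om system at the critical decay rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove global existence and decay for the massive Vlasov-Nordstr\"om system in every dimension $n\ge3$, for small distribution functions which decay only like $|x|^{-2}|v|^{-q}$, $q>n-1$. The scalar field may be arbitrarily large, provided that its gradient is a small multiple of $|x|^{-1}$ near infinity. Mass and energy may be infinite, and only $N>n/2+1$ derivatives are used. We show that the decay exponents cannot be lowered and that neither smallness condition can be removed. For data which decay faster, the velocity averages decay at the linear rates without loss, and the top order energy of the field is bounded.
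\end{abstract}

\tableofcontents

\section{Introduction}
The vector field method of Klainerman \cite{Kl} was carried over to relativistic transport equations by Fajman, Joudioux and Smulevici \cite{FJS1}. Their main application is the stability of the trivial solution of the massive Vlasov-Nordstr\"om system
\begin{align}
\square\phi&=\mu(f)\equiv\int_{\R^n}f\,\frac{dv}{v^0},\label{wave}\\
\T(f)-\big(\T(\phi)v^i+\partial_i\phi\big)\partial_{v^i}f&=(n+1)\T(\phi)f.\label{vlasov}
\end{align}
Here $v^0=\jb v=\sqrt{1+|v|^2}$, $\T=v^0\partial_t+v^i\partial_i$ and $\square=-\partial_t^2+\Delta$. As in \cite{FJS1}, $f$ is real valued.

In this paper we determine how much decay of the data this stability requires. The system is invariant under
\begin{equation}\label{scaling}
(\phi,f)\mapsto\big(\phi(t/R,x/R),\,R^{-2}f(t/R,x/R,v)\big),
\end{equation}
which singles out the rates $|\partial\phi|\sim|x|^{-1}$ and $f\sim|x|^{-2}$. In $v$, the source $\mu(f)$ is infinite if $f\sim|v|^{1-n}$. We show that these are the true thresholds.

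\subsubsection*{Earlier results}
The system was introduced by Calogero \cite{Ca1}. For $n=3$ and compactly supported $f\ge0$, solutions are global without any size restriction \cite{Ca2}, but they need not disperse \cite{Ca1}. Decay for small compactly supported data is due to Friedrich \cite{Fr}.

The main theorem of \cite{FJS1} concerns $n\ge4$ and small data on a hyperboloid, which covers data at $t=0$ with compact support in $x$. It uses $N\ge3n+4$ derivatives of $\partial\phi$ and $N+n$ derivatives of $f$. It gives the rate $t^{-n}$ for velocity averages, with a small loss when $n=4$. The same authors reached $n=3$ with modified vector fields \cite{FJS2}, allowing the top order energy to grow. Wang \cite{Wa} then removed the support assumption in dimension three, for small data with fast polynomial decay.

For the three dimensional Vlasov-Maxwell system, optimal decay in $v$ is allowed in \cite{Bi1}, and large fields in \cite{WY,Bi2}. See \cite{Bi3} for more general Vlasov-wave systems. All these decay results concern matter of finite mass. For the Einstein vacuum equations, stability under minimal and borderline decay has been studied by Shen \cite{Sh1,Sh2}.

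\subsubsection*{The main results}
Fix $n\ge3$, an integer $N>n/2+1$ and a real number $q>n-1$. Put $N_0=N-\lfloor n/2\rfloor-1\ge1$. We prescribe $(\phi,\partial_t\phi,f)=(\phi_0,\phi_1,f_0)$ at $t=0$, with $\nabla\phi_0,\phi_1\in H^N_{\rm loc}$ and $f_0\in C^N$. The letters $R,V$ denote dyadic numbers $\ge1$. Let
\begin{gather*}
\mathfrak m_k(x)=\sum_{|\alpha|\le k}\jb x^{1+|\alpha|}|\partial_x^\alpha(\nabla\phi_0,\phi_1)|,\qquad
\mathcal A(R)=\Big(R^{-n}\int_{R\le\jb x\le2R}\mathfrak m_N^2\,dx\Big)^{1/2},\\
\mathfrak f(x)=\sup_v\sum_{|\alpha|+|\beta|\le N}\jb x^{2+|\alpha|}\jb v^{q+|\beta|}|\partial_x^\alpha\partial_v^\beta f_0|,\\
\|\phi\|_\delta=\sup_RR^\delta\mathcal A(R),\qquad\|f_0\|_\delta=\sup_x\jb x^\delta\,\mathfrak f(x).
\end{gather*}
The critical case is $\delta=0$. We write $\tau_+=1+t+|x|$, $\tau_-=1+|t-|x||$ and $\Sigma_a(T)=\sum_{R\le T}R^a$. The operators $Z^\alpha$ are products of translations, rotations, boosts and the scaling $S$. Finally, $\lin$ is the free wave with data $(\phi_0,\phi_1)$.

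\begin{theorem}[Global existence and decay at the critical rates]\label{main}
There is $\varepsilon_0=\varepsilon_0(n,N,q)>0$ with the following property. Assume that $\limsup_{R\to\infty}\mathcal A(R)<\varepsilon_0$. Then there is $\varepsilon_1>0$ such that, if $\|f_0\|_0\le\varepsilon_1$, the system has a unique classical solution on $t\ge0$. It satisfies:
\begin{enumerate}
\item Global bounds: for $\delta\ge0$ and $T\ge1+t$,
\begin{equation}\label{energy}
\sum_{|\alpha|\le N}\|\partial Z^\alpha(\phi-\lin)(t)\|_{L^2(|x|\le T)}\le C\|f_0\|_\delta\,\Sigma_{n/2-1-\delta}(T).
\end{equation}
\item Pointwise decay of the field: for $\delta\ge0$ and $|\alpha|\le N_0$,
\[
|\partial Z^\alpha\phi|\le C(\|\phi\|_\delta+\|f_0\|_\delta)\,\Sigma_{n/2-1-\delta}(\tau_+)\,\tau_+^{-(n-1)/2}\tau_-^{-1/2}.
\]
\item Pointwise decay of velocity averages: for $|\alpha|<N_0$,
\[
\mu(|f|)+|Z^\alpha\mu(f)|\le C\|f_0\|_0\,\tau_+^{-2}.
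\]
\item Decay without loss: let $\|\phi\|_\delta+\|f_0\|_\delta<\infty$ for some $\delta>0$. For $|\alpha|<N_0$ and $\sigma\in[0,1]$ with $2\sigma<q-n+1$,
\begin{equation}\label{sharp}
\mu(|f|)+|Z^\alpha\mu(f)|\le C'\|f_0\|_\delta\,\tau_+^{1-n-\sigma}\sum_{R\le\tau_+}R^{n-2-\delta}(R+\tau_-)^{\sigma-1}.
\end{equation}
If $\delta>n-2$ and $q>n$, then also $\|Z^\alpha\mu(f)(t)\|_{L^2}\le C'\|f_0\|_\delta(1+t)^{-n/2}$ for $|\alpha|<N$.
\end{enumerate}
In general $\varepsilon_1$ and $C$ depend on $(\phi_0,\phi_1)$. If $\|\phi\|_0\le\varepsilon_0$, they depend only on $n,N,q$ and, for $C$, on $\delta$. The constant $C'$ depends also on $\sigma$ and $\|\phi\|_\delta+\|f_0\|_\delta$.
\end{theorem}

\begin{remark}
The condition on $\phi$ holds whenever $\|\phi\|_\delta<\infty$ for some $\delta>0$, however large this norm is. The norms with $\delta>0$ are never assumed small.
\end{remark}

\begin{remark}
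For $q>n+1$ and $\sigma=1$, the rate in \eqref{sharp} is $\tau_+^{-\min(2+\delta,n)}$, with a logarithm if $\delta=n-2$. This is the rate of the free flow. For $\delta>n-2$, the rate $\tau_+^{1-n-\sigma}\tau_-^{\sigma-1}$ interpolates between the massless and massive linear estimates of \cite{FJS1}. For $\delta>n/2-1$, \eqref{energy} bounds the top order energy uniformly, also when $n=3$.
\end{remark}

The condition $q>n-1$ is needed for \eqref{wave} to make sense. The other decay and smallness hypotheses are needed as well.

\begin{theorem}[Sharpness]\label{opt}
Let $n\ge3$.
\begin{enumerate}
\item Let $\delta<0$. There are smooth data with $\|\phi\|_\delta+\|f_0\|_\delta$ arbitrarily small and $f_0\le0$ for which no global classical solution exists. There are also smooth static solutions with $\|\phi\|_\delta+\|f_0\|_\delta$ arbitrarily small, $f\ge0$ and $f\not\equiv0$.
\item Let $\phi_0=a\log\jb x$ with $a>n-2$, and $\phi_1=0$, so that $\|\phi\|_0<\infty$. For no $f_0\in C_c^\infty$ with $f_0\ge0$, $f_0\not\equiv0$, is there a global solution satisfying \eqref{energy} with $\delta=0$, whatever the constant $C$.
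\end{enumerate}
\end{theorem}

The examples in the first item have finite critical norms and $f_0\in C_c^\infty$, and $\|\phi\|_1<\infty$. So they also show that $f_0$ must be small in Theorem \ref{main}.

\begin{remark}
We make no claim for $n\le2$ or for general data on a hyperboloid. We estimate $Z^\alpha\mu(f)$, which is what enters the wave equation, and not the averages of $|\widehat Z^\alpha f|$ considered in \cite{FJS1}. The condition $N>n/2+1$ is the one that gives $\phi\in C^2$ by Sobolev embedding; we do not claim that it is necessary.
\end{remark}

\subsubsection*{Elements of the proof}
At the critical rate, particles deviate from straight lines by a distance of order $t$, so commuting \eqref{vlasov} with the lifted vector fields loses a power of $t$. Instead, we let the symmetry group act on the whole solution and differentiate the characteristics with respect to the group parameter. The data are split dyadically, as in \cite{WY}, and decay comes from a Jacobian, as in \cite{BD,HRV}. Jacobi fields were used for a related purpose in \cite{Ta}. Our $L^2$ bounds on velocity averages use the Cauchy-Schwarz argument of \cite{FJS1}.

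Two points need new arguments. First, the field is rough across the light cone, and the particles may be arbitrarily fast. We compare characteristics on the level sets of $(t^2-|x|^2)/t$, and measure all vectors in the rest frame of the particle. Then the equations of variation contain only tangential derivatives of the field, with bounds that are uniform in the velocity. Second, the Jacobian costs one derivative. We recover it by an $L^2$ form of the Glassey-Strauss decomposition \cite{GS,BGP}, in which a maximal estimate reduces the loss in $v$ to a logarithm.

\subsubsection*{Structure of the article}
Section \ref{pre} introduces the foliation, the bootstrap assumption and the Klainerman-Sobolev inequalities. Section \ref{beams} treats one dyadic piece of the Vlasov field. Theorems \ref{main} and \ref{opt} are proved in Sections \ref{appl} and \ref{sharpness}. The maximal estimate is proved in Appendix \ref{app}.

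\section{Preliminaries}\label{pre}
\subsection{Basic notations}
Let $\eta$ be the Minkowski metric, $e_0,\dots,e_n$ the Cartesian basis, $r=|x|$ and $u=t-r$. The constants in $\lesssim$, $\sim$, $O(\cdot)$, and those called $C_0$, depend only on $n,N,q$. Constants called $C$ may also depend on $\delta$, on $\|\phi\|_0$ and on the radius $R_1$ introduced below. We use the classical relations
\begin{equation}\label{vf}
\tau_-^j|\partial^j\psi|\lesssim\sum_{1\le|\alpha|\le j}|Z^\alpha\psi|\quad(j\ge1),\qquad(t+r)(\partial_t+\partial_r)=S+\frac{x^i}r\Omega_{0i},
\end{equation}
where $\Omega_{0i}=t\partial_i+x^i\partial_t$.

A pair $(k,p)$ is \emph{admissible} if $1\le k\le N$ and $p=2(N-1)/(k-1)$, or if $1\le k\le N_0$ and $p=\infty$. Since $N-1>n/2$, we then have $H^{N-k}\subset L^p$ in dimensions at most $n$.

We identify $v$ with the unit timelike vector $(v^0,v)$. For $\zeta\in\R^{1+n}$, set
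\[
|\zeta|_v^2=\eta(\zeta,\zeta)+2\eta(\zeta,v)^2,\qquad\Pi\zeta=\zeta+\eta(\zeta,v)v,\qquad\Pi_0\zeta=\zeta+\eta(\zeta,v)e_0/v^0.
\]
The norm $|\cdot|_v$ is the Euclidean norm of the rest frame. It agrees with the Cartesian norm up to a factor $2v^0$, and $|\zeta|_v\le\sqrt2|\eta(\zeta,v)|$ for causal $\zeta$. Both $\Pi$ and $\Pi_0$ project onto $v^\perp$. The vector $\Pi_0\zeta$ depends only on the spatial part $\vec\zeta$, and
\begin{equation}\label{pi0}
|\Pi_0\zeta|_v\le|\vec\zeta\,|,\qquad|\Pi_0\zeta-\zeta|_v\le\sqrt2|\eta(\zeta,v)|.
\end{equation}
Along a curve $v(s)$, the derivative $\frac D{ds}=\Pi\frac d{ds}$ preserves the metric of $v^\perp$, and
\begin{equation}\label{cov}
\tfrac D{ds}\Pi\zeta=\Pi\dot\zeta+O(|\dot v|_v|\zeta|_v),\qquad\tfrac D{ds}\Pi_0\zeta=\Pi_0\dot\zeta+O(|\dot v|_v|\Pi_0\zeta|_v).
\end{equation}
The second formula follows from \eqref{pi0} and $\eta(\frac d{ds}\Pi_0\zeta,v)=-\eta(\Pi_0\zeta,\dot v)$.

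\subsection{The characteristics and the symmetries}\label{sym}
In proper time $s$, with $X=(t,x)$ and $\nabla\phi=(-\partial_t\phi,\nabla_x\phi)$, the characteristics solve
\[
\dot X=v,\qquad\dot v=-\nabla\phi-\dot\phi\,v=-\Pi\nabla\phi.
\]
In the variables $(x,\pi)$ with $\pi=e^\phi v$, this is the flow of the Hamiltonian $H=(e^{2\phi}+|\pi|^2)^{1/2}$, and $F=e^{-(n+1)\phi}f$ is constant along it. For the characteristic issued from $Y=(t_0,y)$ with velocity $w$, put $\varphi=\phi(X)-\phi(Y)$. Liouville's theorem gives, for $t>t_0$,
\begin{equation}\label{rep}
\mu(f)=\iint f(Y,w)\int_0^\infty e^{\varphi}\,\delta_{X(s)}\,ds\,dy\,dw,
\end{equation}
where $\delta_X$ is the Dirac mass in spacetime.

Let $Z$ be a constant linear combination of our vector fields, and let $c_Z$ be the coefficient of $S$. The flow $e^{\lambda Z}$ has linear part $e^{\lambda c_Z}\mathbf L_\lambda$, with $\mathbf L_\lambda$ a Lorentz matrix. Put
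\[
\phi_\lambda=\phi\circ e^{\lambda Z},\qquad f_\lambda(X,v)=e^{2\lambda c_Z}f(e^{\lambda Z}X,\mathbf L_\lambda v).
\]
Each of \eqref{wave} and \eqref{vlasov} is preserved by this transformation. At $\lambda=0$,
\begin{equation}\label{lam}
\partial_\lambda^k\phi_\lambda=Z^k\phi,\qquad\partial_\lambda^kf_\lambda=(\widehat Z+2c_Z)^kf,\qquad\partial_\lambda^k\mu(f_\lambda)=(Z+2c_Z)^k\mu(f).
\end{equation}
Here $\widehat Z$ is the complete lift of \cite{FJS1}, except that $S$ is not lifted. By polarization and the commutation relations, each $Z^\alpha$ with $|\alpha|\le N$ is a linear combination of powers $Z^k$, $k\le|\alpha|$, of finitely many such $Z$. So it suffices to estimate these powers.

\subsection{The foliation}
On $t>0$, let $c=(t^2-r^2)/t$. Its level set $\mathcal H_c$ is the graph $t=c/2+(c^2/4+r^2)^{1/2}$. This is a hyperboloid, or the light cone if $c=0$. Its normal is the causal vector
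\[
\nu=X-\tfrac c2e_0,\qquad\nu^0=(c^2/4+r^2)^{1/2}=\frac{t^2+r^2}{2t}.
\]
Along a characteristic,
\begin{equation}\label{ell}
\ell\equiv\dot c=-\frac{2\eta(\nu,v)}t,\qquad-\eta(\nu,v)\ge\frac{\nu^0}{2v^0}\ge\frac t{4v^0}.
\end{equation}
Since $r/\nu^0=1-u^2/(t^2+r^2)$, we also have
\begin{equation}\label{kappa}
\kappa\equiv\frac{|\eta(\nu,v)|}{\nu^0}\le\dot u+\frac{v^0u^2}{t^2+r^2},\qquad\frac1{2(v^0)^2}\le\frac{du}{dt}\le2.
\end{equation}

Let $\psi^c$ be the restriction of $\psi$ to $\mathcal H_c$, viewed as a function of $x$.

\begin{lemma}\label{tang}
For $m\ge1$, we have $|\partial_x^m\psi^c|\lesssim(t+r)^{-m}\sum_{1\le|\alpha|\le m}|Z^\alpha\psi|$. Moreover,
\begin{equation}\label{grad}
\nabla\psi=\sum_i(\partial_i\psi^c)e_i-\frac{\partial_t\psi}{\nu^0}\,\nu.
\end{equation}
\end{lemma}
\begin{proof}
We have $\partial_i\psi^c=\partial_i\psi+x^i\partial_t\psi/\nu^0=(\Omega_{0i}-\frac c2\partial_i)\psi/\nu^0$, which gives \eqref{grad}. Iterate this formula, using $|\partial_x^j(1/\nu^0)|\lesssim(\nu^0)^{-1-j}$ and \eqref{vf}. The bound follows because $\nu^0\gtrsim t+r$ and $|c|/(\nu^0\tau_-)\lesssim1/(t+r)$.
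\end{proof}

\subsection{The bootstrap assumption and the Klainerman-Sobolev inequalities}
Put $g_k=\sum_{|\alpha|\le k}|\partial Z^\alpha\phi|$ and $h_k=\sum_{1\le|\alpha|\le k}|Z^\alpha\phi|$. Let $\epsilon_0>0$ be small in terms of $n,N,q$. Let $R_1\ge2$ be dyadic, and let $\epsilon(T)\le\epsilon_0$ be a nonincreasing function. Until the end of Section \ref{beams}, $\phi$ is smooth near $[0,t_1]\times\R^n$ and satisfies
\begin{equation}\label{B}
\|g_N(t)\|_{L^2(|x|\le T)}\le\epsilon(T)\,T^{n/2-1}\qquad\text{for }0\le t\le t_1,\quad T\ge\max(R_1,1+t).
\end{equation}

\begin{lemma}\label{KS}
Let $T\ge R_1$, let $(k,p)$ be admissible, and restrict to the region $0\le t\le t_1$, $t+r\sim T$.
\begin{enumerate}
\item For each $t$ and each $U\ge1$, $\|h_k+\tau_-g_k\|_{L^p_x(|u|\le U)}\lesssim\epsilon(T)(T^{n-1}U)^{1/p}$.
\item Let $\mathcal C_u$ be the part of the cone $t-r=u$ on which $|u|\le t/4$, with the measure $T^{-1}dt\,d\omega$. Then $\int\|g_k\|^2_{L^p(\mathcal C_u)}du\lesssim\epsilon(T)^2/T$.
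\end{enumerate}
\end{lemma}
\begin{proof}
At times $O(T)$ and on balls of radius $O(T)$, \eqref{B} gives $\|g_N\|_{L^2}\lesssim\epsilon(T)T^{n/2-1}$. Hence $\|h_N\|_{L^2}\lesssim\epsilon(T)T^{n/2}$ there.

On the set $\tau_-\sim U'$, apply the Sobolev inequality with the fields $U'\partial_r$ and $\Omega_{ij}$, or with $T\nabla_x$ if $U'\sim T$. By \eqref{vf},
\begin{equation}\label{KSp}
\|g_k\|_{L^p(\tau_-\sim U')}\lesssim(T^{n-1}U')^{1/p-1/2}\|g_N\|_{L^2(|x|\lesssim T)}.
\end{equation}
For $p=\infty$, this is the inequality of \cite{Kl}. Summing over dyadic $U'\lesssim\min(U,T)$ bounds $\tau_-g_k$. Where $r\le t/2$, we have $h_k\lesssim\tau_-g_k$. Where $r\sim T$, the trace inequality gives
\[
\int_{\mathbb S^{n-1}}h_N^2(t,r\omega)\,d\omega\lesssim T^{-n}\|h_N\|_{L^2}^2+T^{2-n}\|g_N\|_{L^2}^2\lesssim\epsilon(T)^2.
\]
The Sobolev inequality on the sphere completes the proof of the first item.

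For the second, extend $\mathcal C_u$ to the past by halving its smallest time. This gives a piece of cone of length $\sim T$ on which $r\sim T$. The Sobolev inequality with $T(\partial_t+\partial_r)$ and $\Omega_{ij}$ gives $\|g_k\|_{L^p(\mathcal C_u)}^2\lesssim T^{-n}\int g_N^2r^{n-1}dt\,d\omega$ on this piece. Now integrate in $u$.
\end{proof}

\section{The vector field method for beams of characteristics}\label{beams}
\subsection{The norms and the main estimate}
Let $R\ge R_1$ and $V\ge1$. Assume that either $t_0=0$ or $t_0=R=R_1$. A \emph{beam} is the family of characteristics issued at time $t_0$ from
\[
\mathcal B=\{z=(y,w):\ R/2\le t_0+|y|\le4R,\ V/2\le w^0\le2V\},\qquad dz=R^{-n}V^{1-n}\,dy\,\frac{dw}{w^0}.
\]
The measure of $\mathcal B$ is $O(1)$. We set
\[
\bar t=t-t_0,\qquad T=R+\bar t,\qquad U=R+\frac{\bar t}{V^2},\qquad L=\exp\int_R^T\epsilon(T')\frac{dT'}{T'}\le(T/R)^{\epsilon_0}.
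\]
On the beam, $t+r\sim T$. We write $A\preceq B$ if $|A|\le CL^{C_0}B$. Note that the exponent $C_0$ does not depend on the data. For a function $A$ defined along the characteristics, let
\[
\PP[A]=V\int_{\mathcal B}\int_0^\infty A\,\delta_{X(s)}\,ds\,dz.
\]
Let $\PP_\lambda$ be the same operator for the field $\phi_\lambda$.

To differentiate near $(\lambda,w)=(0,w_*)$, we use parameters $\theta=(\lambda,\theta')\in\R^{1+n}$, with $w=\mathbf L(\jb{\theta'},\theta')$ and $\mathbf L$ the boost taking $e_0$ to $w_*$. We put $|A|_k=\sum_{|\beta|\le k}|\partial_\theta^\beta A|_{\theta=0}$. The entries of $\mathbf L$ are $O(w_*^0)$, so derivatives in $\theta'$ are controlled by $\jb w^{|\beta|}\partial_w^\beta$. Finally, let $\sigma_0=\min(1,(q-n+1)/4)$.

\begin{proposition}\label{beam}
Let $a(\lambda,z)$ be smooth and supported in $\mathcal B$, with $\|\,|a|_k\|_{L^p(dz)}\le1$ for all admissible $(k,p)$. Let $\mu^{(k)}=\partial_\lambda^k\PP_\lambda[ae^\varphi]|_{\lambda=0}$. The following estimates hold for $t_0<t\le t_1$.
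\begin{enumerate}
\item $\PP[1]$ and $\mu^{(k)}$ are supported where $t+r\sim T$ and $\tau_-\preceq U$. For $k<N_0$, $\PP[1]+|\mu^{(k)}|\preceq(T^{n-1}U)^{-1}$.
\item For $k<N$, $\|\mu^{(k)}(t)\|_{L^2}\preceq(T^{n-1}U)^{-1/2}$.
\item For $k\le N$, the solution of $\square\psi=\mu^{(k)}$ with zero data at $t_0$ satisfies
\[
\|\partial\psi(t)\|_{L^2}\le CR^{1-n/2}V^{\sigma_0}\log^2(2+V).
\]
\end{enumerate}
\end{proposition}
The rest of this section is the proof.

\subsection{Estimates along one characteristic}
Along a characteristic, define
\[
G_k=h_k+\big(\tau_-+T\sqrt{du/dt}\,\big)g_k,\qquad\varrho=\frac{v^0}TG_1.
\]
Thus $\varrho\,ds=G_1dt/T$. By \eqref{kappa} and Lemma \ref{tang},
\begin{equation}\label{G}
(1+\kappa)g_k\lesssim\frac{v^0}TG_k,\qquad|\nabla Z^\alpha\phi|_v\lesssim\frac{v^0}TG_{|\alpha|+1},\qquad|\dot v|_v+|\dot\varphi|\lesssim\varrho.
\end{equation}
Let $I_j$ be the time interval on which $2^jR\le T\le2^{j+1}R$, and put
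\[
\|G\|_t=\sum_{j\ge0}\Big(\int_{I_j\cap[t_0,t]}G^2\,\frac{dt'}{T'}\Big)^{1/2}.
\]
This norm dominates the $L^1$ and $L^2$ norms for the measure $dt/T$.

\begin{lemma}\label{one}
For $y$ as in $\mathcal B$, every $w\in\R^n$ and $k\le N_0$,
\begin{gather}
h_k\lesssim\epsilon_0,\qquad\|G_k\|_t\lesssim\epsilon_0+\log L,\qquad\int_{s'}^s\varrho\lesssim\epsilon_0\Big(1+\log\frac s{s'}\Big),\label{one1}\\
s\sim\bar t/v^0,\qquad(v^0/w^0)^{\pm1}+e^{\pm\varphi}\preceq1,\qquad0<\bar t-|x-y|\preceq\bar t/(w^0)^2.\label{one2}
\end{gather}
If $z\in\mathcal B$, then $\tau_-\preceq U$. Moreover $du/dt\preceq U/T$ wherever $|u|\le t/4$.
\end{lemma}
\begin{proof}
Where $|u|\ge t/4$ we have $T\lesssim\tau_-$. Hence, for all $k$,
\begin{equation}\label{split}
G_k\lesssim h_k+\tau_-g_k+\mathbf 1_{|u|\le t/4}\,T\sqrt{du/dt}\;g_k.
\end{equation}
Since $u$ increases, Lemma \ref{KS} with $p=\infty$ gives $h_k\lesssim\epsilon_0$ and $\int_{I_j}G_k^2dt/T\lesssim\epsilon(2^jR)^2$. This proves the bound on $\|G_k\|_t$, and also $\int_{s'}^s\varrho\lesssim\epsilon_0(1+\log(\bar t/\bar t'))$.

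Next, $|\frac d{ds}\log v^0|\le|\dot v|_v$. So $v^0(t)/v^0(t')$ and its inverse are $O((\bar t/\bar t')^{C_0\epsilon_0})$ for $t'\le t$. Integrating $ds=dt/v^0$ gives $s\sim\bar t/v^0$, and then the last bound in \eqref{one1}.

The hyperbolic length of the curve $v$, and $|\varphi|$, are $O(1+\log L)$. This gives the second bound in \eqref{one2}, and $|\eta(v(s'),v(s''))|\preceq1$. Since $X-Y=\int v\,ds$, we get
\[
\bar t^2-|x-y|^2=-\eta(X-Y,X-Y)\preceq s^2,\qquad|\eta(X-Y,v)|\preceq s.
\]
The first of these completes \eqref{one2} and gives $\tau_-\preceq U$. The second gives $r\dot u=-\eta(X,v)-uv^0\preceq s+v^0U\preceq v^0U$. Finally, $r\sim T$ when $|u|\le t/4$.
\end{proof}

\subsection{The equations of variation}
Fix a reference characteristic, marked by a star. Consider the characteristic of $\phi_\lambda$ issued from $(Y,w(\theta'))$. Let $X,v,\varphi,\ell,\nu$ be its data \emph{on the leaf} $\mathcal H_c$. They are smooth in $(\theta,c)$ by \eqref{ell}. If $t_0=0$, they are smooth up to $t=0$ in the variable $1/c$, because $y\ne0$.

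From now on, $s=s(c)$ is the proper time of the reference curve, and a dot is $d/ds$ at fixed $\theta$. Norms of vectors and the projections $\Pi,\Pi_0$ refer to $v_*$. Coefficients in estimates are evaluated on the reference curve. Put
\[
\xi=\frac{X-X_*}s,\qquad\tp=\varphi-\varphi_*,\qquad\pi=e^{\tp}v,\qquad\gamma=\frac{\ell_*}\ell.
\]
These quantities satisfy
\begin{gather}
\dot X=\gamma e^{-\tp}\pi,\qquad\dot\pi^i=-\gamma e^{\tp}\partial_i\phi_\lambda(X)-\dot\varphi_*\pi^i\quad(1\le i\le n),\label{ode}\\
\eta(\pi,\pi)=-e^{2\tp},\qquad2\eta(\nu_*,\xi)=-s\,\eta(\xi,\xi),\qquad\gamma=\Big(1+\frac{s\xi^0}{t_*}\Big)\frac{\eta(\nu_*,v_*)}{\eta(\nu_*+s\xi,v)}.\label{con}
\end{gather}
The middle identity in \eqref{con} says that $X\in\mathcal H_c$. By \eqref{ell} and \eqref{one2}, the coefficients
\begin{equation}\label{coef}
\frac{\nu_*}{\eta(\nu_*,v_*)},\qquad\frac s{\eta(\nu_*,v_*)},\qquad\frac{se_0}{t_*}
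\end{equation}
are $O(1)$ in the rest frame. Their images under $s\frac d{ds}$ are $O(1+G_1)$. Indeed, $s|\dot v_*|\lesssim G_1$, and $\dot\nu_*=v_*-\frac12\ell_*e_0$ gives $s|\dot\nu_*|\lesssim|\eta(\nu_*,v_*)|$.

Let $|\beta|=k\ge1$. Let $(\psi_\lambda,\Psi_l)$ be either $(\phi_\lambda,h_l)$ or $(\partial\phi_\lambda,g_l)$. Since $X$ stays on one leaf, Lemma \ref{tang} and the chain rule write $\partial_\theta^\beta[\psi_\lambda(X)]$ as a sum of terms
\begin{equation}\label{chain}
O\Big(\Psi_{j+m}\prod_{i=1}^m\frac{sv^0}T|\partial^{\beta_i}\xi|\Big),\qquad j+\sum_{i=1}^m|\beta_i|=k,\quad|\beta_i|\ge1.
\end{equation}
Recall that $sv^0\lesssim T$. We call the term with $j=0$, $m=1$ the \emph{leading} term.

Let $J_\beta=\Pi\partial^\beta X$ and $P_\beta=\Pi_0\partial^\beta\pi$. Differentiating \eqref{con}, and using \eqref{pi0}, \eqref{coef} and \eqref{chain}, we find
\begin{equation}\label{rel}
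\begin{gathered}
|\partial^\beta\xi|\lesssim\frac{|J_\beta|}s+\cdots,\qquad|\partial^\beta\tp|\lesssim\frac{v^0h_1}T|J_\beta|+\cdots,\\
\partial^\beta\pi=P_\beta+O(|\partial^\beta\tp|)+\cdots,\qquad|\partial^\beta v|+|\partial^\beta\gamma|\lesssim|P_\beta|+\frac{|J_\beta|}s+\cdots.
\end{gathered}
\end{equation}
The dots collect three kinds of terms: products of derivatives of order less than $k$ and total order $k$, the non-leading terms of \eqref{chain}, and $\partial_\theta^\beta[\phi_\lambda(Y)]$.

Now differentiate \eqref{ode} and use \eqref{cov}. Since $\Pi\pi_*=0$, the term $\partial^\beta(\gamma e^{-\tp})\pi_*$ drops out of the first equation. In the second, only the spatial force is needed, by \eqref{pi0}. We obtain
\begin{equation}\label{var}
\frac{DJ_\beta}{ds}=P_\beta+O(\varrho|J_\beta|)+E_\beta,\qquad\frac{DP_\beta}{ds}=O\Big(\varrho\Big(|P_\beta|+\frac{|J_\beta|}s\Big)\Big)+E'_\beta.
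\end{equation}
Here $E_\beta,E'_\beta$ come from the dots and from the analogous terms in \eqref{ode}. They vanish for a first derivative in $\theta'$. Initially, $J_\beta=0$ and $P_\beta=O(1)$.

\begin{lemma}[Absence of focusing]\label{dens}
Let $J=\Pi\partial X$, where $\partial$ is a unit first derivative in $\theta'$. Then $s\preceq|J|\preceq s$, for every $w\in\R^n$. Consequently $\PP[1]\preceq(T^{n-1}U)^{-1}$.
\end{lemma}
\begin{proof}
Let $I=sP-J$. By \eqref{var},
\[
\Big|\frac{DI}{ds}\Big|\lesssim\varrho(|I|+|J|),\qquad\frac D{ds}\frac Js=\frac I{s^2}+O\Big(\varrho\frac{|J|}s\Big).
\]
As $s\to0$, $|J|/s\to1$ and $I=o(s)$. As long as $|I|\le|J|/2$, we have $\frac d{ds}\log|J|\ge\frac1{2s}-C_0\varrho$. By \eqref{one1}, this gives $|J(s')|\lesssim(s'/s)^{1/4}|J(s)|$ for $s'\le s$. Therefore
\[
\frac{|I|}{|J|}(s)\lesssim\int_0^s(s'/s)^{1/4}\varrho\,ds'\lesssim\epsilon_0,
\]
so the condition $|I|\le|J|/2$ persists. By Fubini's theorem,
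\[
\big|\log(|J|/s)\big|\lesssim\int_0^s\Big(\frac{|I|}{s'|J|}+\varrho\Big)ds'\lesssim\int_0^s\varrho\lesssim1+\log L.
\]

The vector $J$ does not change if the characteristics are reparametrized. So, for fixed $y$ and $t$, the map $w\mapsto x(t)$ is a local diffeomorphism from $\R^n$ to the ball $|x-y|<\bar t$. It is proper by \eqref{one2}. It is thus a covering of a ball, hence a diffeomorphism.

The Jacobian of $(s,w)\mapsto X$, relative to $ds\,dw/w^0$, is $|\det(J_1,\dots,J_n)|$. On $\mathcal B$, its inverse is $\preceq(V/\bar t)^n$. By \eqref{one2}, the points $y$ which can reach a given $(t,x)$ lie in a shell of radius $\bar t$ and thickness $\preceq\bar t/V^2$, intersected with $|y|\le4R$. Thus
\[
\PP[1]\preceq V^{2-n}R^{-n}(V/\bar t)^n\min(\bar t,R)^{n-1}\min(\bar t/V^2,R)\sim(T^{n-1}U)^{-1}.\qedhere
\]
\end{proof}

At a fixed time, $\int\PP[A]\chi\,dx=\int A\chi(X)\frac V{v^0}dz$. So the Cauchy-Schwarz inequality gives
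\begin{equation}\label{L2}
\|\PP[A](t)\|_{L^2}\preceq(T^{n-1}U)^{-1/2}\|A(t)\|_{L^2(dz)}.
\end{equation}

\begin{lemma}\label{Lp}
For admissible $(k,p)$, the functions $h_k(Y)$ and $\|G_k\|_t$ have $L^p(dz)$ norms $\preceq1$.
\end{lemma}
\begin{proof}
The case $p=\infty$ is in Lemma \ref{one}, so let $p<\infty$. At a fixed time, the image of $dz$ has density $\preceq(T^{n-1}U)^{-1}$ and is supported where $\tau_-\preceq U$. Lemma \ref{KS} then gives $\|h_k+\tau_-g_k\|_{L^p(dz)}\preceq\epsilon(T)$. At $t=t_0$, the same bound for $h_k$ follows directly from that lemma.

Next, let $\chi\ge0$ be supported where $t\in I_j$ and $|u|\le t/4$. There $\dot u\preceq VU/T$, so
\[
\int dz\int\chi(X)\,du=V^{-1}\int\PP[\dot u]\,\chi\,dt\,dx\preceq T^{-n}\int\chi\,dt\,dx.
\]
Thus, for almost every $u$, the points where the beam crosses $\mathcal C_u$ during $I_j$ have density $\preceq1$ for the measure of $\mathcal C_u$. We apply Minkowski's inequality to \eqref{split} and use both items of Lemma \ref{KS}. This shows that $(\int_{I_j}G_k^2dt/T)^{1/2}$ has $L^p(dz)$ norm $\preceq\epsilon(2^jR)$. Finally, $\sum_{2^jR\le T}\epsilon(2^jR)\lesssim1+\log L$.
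\end{proof}

\subsection{Higher order variations}
Fix $K\in\{N_0,N\}$ and a time $t$, at which $L$ is evaluated. Define
\[
M=1+\sum_{k=2}^K\big(|a|_k+h_k(Y)+\|G_k\|_t\big)^{1/(k-1)}.
\]
This number is constant along each characteristic. By Lemma \ref{Lp},
\begin{equation}\label{M}
M\preceq1\quad\text{if }K=N_0,\qquad\|M^{N-1}\|_{L^2(dz)}\preceq1\quad\text{if }K=N.
\end{equation}
On $[t_0,t]$, put
\[
\Gamma=\sum_{k=1}^KG_kM^{1-k},\qquad\Lambda=1+\sum_{k=1}^Kh_kM^{1-k}\le1+\Gamma.
\]
We claim that
\begin{equation}\label{GL}
\|\Gamma\|_t\preceq1,\qquad h_k\lesssim M^k\quad(k<K),\qquad\frac1s\int_0^s\Lambda\,ds'\preceq1.
\end{equation}
The first bound follows from the definition of $M$ and \eqref{one1}. The second follows by integrating \eqref{G} along the curve. For the third, suppose first that $\bar t\le R/8$. Then $T\le C\tau_-$, because either $t_0=0$ and $\tau_-\ge R/4$, or $R=R_1$. Hence $|dh_k/dt|\lesssim g_k\le CG_k/T$, and $\Lambda\preceq1$ at these times. For $\bar t\ge R/8$, we use $ds/s\lesssim dt/T$ and the first bound.

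\begin{lemma}\label{high}
On $[t_0,t]$, for $1\le k\le K$,
\begin{equation}\label{h1}
|\xi|_k\preceq M^{k-1},\qquad|v|_k+|\tp|_k+|\gamma|_k+s|\dot\xi|_k\preceq\Lambda M^{k-1}.
\end{equation}
For $0\le k<K$,
\begin{equation}\label{h2}
|v|_k+|\tp|_k+|\gamma|_k\preceq M^k,\qquad s\big(|\dot v|_k+|\dot\varphi|_k+|\dot\gamma|_k\big)\preceq(1+\Gamma)M^k.
\end{equation}
\end{lemma}
\begin{proof}
We prove \eqref{h1} and the first part of \eqref{h2} by induction on $k$. These bounds also cover $\pi=e^{\tp}v$, and they cover $s\dot\xi=\gamma v-v_*-\xi$. Assume them below order $k$, and let $|\beta|=k$.

A non-leading term of \eqref{chain} is $\preceq\Psi_lM^{k-l}$ with $l=j+m\ge1$. For $\phi_\lambda$, this is $\preceq\Lambda M^{k-1}$, and it is $\preceq M^k$ if $k<K$. For $\partial\phi_\lambda$, it is $\preceq\frac{v^0}T\Gamma M^{k-1}$.

A product of lower order derivatives with total order $k$ is $\preceq M^k$. It is also $\preceq\Lambda M^{k-1}$: use \eqref{h1} for one factor and \eqref{h2} for the others. It is $\preceq M^{k-1}$ if all the factors are derivatives of $\xi$. This last case covers the dots in the first relation of \eqref{rel}. It follows that
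\[
|E_\beta|\preceq(\Lambda+s\varrho)M^{k-1},\qquad|E'_\beta|\preceq\frac{v^0}T(\Gamma+G_1\Lambda)M^{k-1}.
\]
Here the term $G_1\Lambda$ arises when no derivative falls on $\partial_i\phi_\lambda(X)$ in \eqref{ode}.

By \eqref{one1}, \eqref{GL} and the Cauchy-Schwarz inequality, $\frac1s\int_0^s|E_\beta|+\int_0^s|E'_\beta|\preceq M^{k-1}$. Let $Q(s)=\sup_{s'\le s}(|P_\beta|+|J_\beta|/s')$. Integrating \eqref{var} gives
\[
Q(s)\le CL^{C_0}M^{k-1}+C_0\int_0^s\varrho\,Q\,ds'.
\]
Gr\"onwall's lemma and \eqref{one1} give $Q\preceq M^{k-1}$. Now \eqref{rel} completes the induction.

It remains to bound the time derivatives. Let $k<K$. Lemma \ref{tang} and the chain rule give
\[
|\partial_i\phi_\lambda^c(X)|_k\preceq T^{-1}\sum_{l\le k}h_{l+1}M^{k-l},\qquad|\partial_t\phi_\lambda(X)|_k\preceq\sum_{l\le k}g_lM^{k-l}.
\]
Also $|e_i|\lesssim v^0$. Since $\nu=\nu_*+s\xi$ and $\nu^0_*\ge t/2$, we have $|\nu/\nu^0|_k\preceq\kappa M^k$. So \eqref{grad} and \eqref{G} yield $s|\nabla\phi_\lambda(X)|_k\preceq\Gamma M^k$. We conclude from
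\[
\dot\varphi=\gamma\,\eta(\nabla\phi_\lambda,v),\qquad\dot v=-\gamma\nabla\phi_\lambda-\dot\varphi\,v,
\]
and, for $\dot\gamma$, from \eqref{con} and the bounds on \eqref{coef}.
\end{proof}

\subsection{Derivatives of velocity averages}
At fixed $(y,c)$, the vectors $\partial_{\theta^1}X,\dots,\partial_{\theta^n}X$ span the tangent space of $\mathcal H_c$, by Lemma \ref{dens}. So $\partial_\lambda X=B^i\partial_{\theta^i}X$ for a unique vector field $B$ on the mass shell. Let
\[
\mathcal DA=\partial_\lambda A-\operatorname{div}(AB),\qquad\QQ[A]=V\iint A\,\delta_X\,dc\,dz=\PP_\lambda[\ell A],
\]
where the divergence refers to $dw/w^0=d\theta'/\jb{\theta'}$. Pair $\QQ[A]$ with a test function and integrate by parts in $w$. This gives
\[
\partial_\lambda\QQ[A]=\QQ[\partial_\lambda A]-\partial_\rho\QQ[A\,\partial_\lambda X^\rho]=\QQ[\mathcal DA],
\]
where $\rho$ is a spacetime index. We iterate, starting from $A=ae^\varphi/\ell$. Since $\ell_*$ does not depend on $\theta$, we obtain two formulas:
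\begin{equation}\label{two}
\mu^{(k)}=\PP\big[\mathcal D^k(ae^\varphi\gamma)\big]=\PP[\bar a]-\partial_\rho\PP[b^\rho],
\end{equation}
where
\[
\bar a=\partial_\lambda^k(ae^\varphi\gamma),\qquad b=s\sum_{j=0}^{k-1}\mathcal D^{k-1-j}\big(\partial_\lambda^j(ae^\varphi\gamma)\,\partial_\lambda\xi\big).
\]

Call $A$ \emph{regular} if $|A|_j\preceq M^j$ and $s|\dot A|_j\preceq(1+\Gamma)M^j$ for all $j<K$. Regular quantities form an algebra. It contains $1/A$ whenever $A$ is regular and $1/|A|\preceq1$ at $\theta=0$.

By Lemma \ref{high} and the definition of $M$, the functions $a$, $e^\varphi$ and $\gamma$ are regular. So are the components of $\partial_\theta\xi$ in the frame made of $v_*$ and a $\frac D{ds}$-parallel orthonormal basis of $v_*^\perp$, since this frame has derivative $O(|\dot v_*|)$. The $B^i$ solve $B^i\Pi\partial_{\theta^i}\xi=\Pi\partial_\lambda\xi$. They are therefore regular, by Cramer's rule and Lemma \ref{dens}.

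It follows that $|\mathcal D^k(ae^\varphi\gamma)|\preceq M^k$ for $k<K$. With \eqref{M}, \eqref{L2} and Lemmas \ref{one} and \ref{dens}, this proves the first two items of Proposition \ref{beam}.

Now take $K=N$ and $k\le N$. The vector $b/s$ is a sum of products of derivatives of regular quantities, with total order at most $N-1$. For $\bar a$, we use \eqref{h1} on one factor and $|a|_j\le M^{j-1}$. Thus
\begin{equation}\label{ab}
|b|\preceq sM^{N-1},\qquad|\bar a|+|\dot b|+|\dot v||b|\preceq(1+\Gamma)M^{N-1}.
\end{equation}

\subsection{The top order energy estimate}
For $\omega\in\mathbb S^{n-1}$, let $\mathbf n=(1,\omega)$. Let $\chi[v,\zeta,\zeta']$ be the result of applying to $\chi$ the Fourier multiplier
\begin{equation}\label{mult}
m=\frac{\eta(\mathbf n,\zeta)\,\eta(\mathbf n,\zeta')}{\eta(\mathbf n,v)^2},
\end{equation}
where $\omega$ is the direction of the frequency. Let $\chi_W^*$ be the supremum of $|\chi[v,\zeta,\zeta']|$ over $v^0\le W$ and $|\zeta|_v,|\zeta'|_v\le1$. In Appendix \ref{app} we prove that
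\begin{equation}\label{max}
\|\chi_W^*\|_{L^2}\lesssim\log^2(2+W)\|\chi\|_{L^2}.
\end{equation}

Let $\chi=e^{-it|D|}\chi_0$, with $\widehat\chi_0\in C_c^\infty(\R^n\setminus0)$ and $\|\chi_0\|_{L^2}=1$. Then
\[
\frac d{dt}\int(\chi\,\partial_t\psi-\psi\,\partial_t\chi)\,dx=-\int\chi\,\square\psi\,dx.
\]
The supremum over $\chi_0$ of the modulus of the integral on the left is $\|\partial\psi(t)\|_{L^2}$. We insert the second formula in \eqref{two} and integrate by parts in spacetime. This produces a boundary term $\int\PP[b^0]\chi\,dx$ and the term $V\iint b^\rho\partial_\rho\chi(X)\,ds\,dz$.

The function $\chi$ is a superposition of plane waves with wave vectors proportional to $\mathbf n$. Hence, along a characteristic,
\[
b^\rho\partial_\rho\chi=\frac d{ds}\big(\chi[v,b,v](X)\big)-\chi[v,\dot b,v]+\chi[v,b,\dot v].
\]
Recall that $b\to0$ as $s\to0$. At each time, apply \eqref{max} with $W=\sup_{\mathcal B}v^0\preceq V$. We get
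\[
\|\partial\psi(t)\|_{L^2}\le C\log^2(2+V)\Big(L^{C_0}\|\PP[v^0|b|](t)\|_{L^2}+\int_{t_0}^tL^{C_0}\big\|\PP[|\bar a|+|\dot b|+|\dot v||b|]\big\|_{L^2}dt'\Big).
\]

On $I_j$, define $M$ and $\Gamma$ using the last time of $I_j\cap[t_0,t]$. By \eqref{M} and \eqref{GL},
\[
\int_{I_j\cap[t_0,t]}\int(1+\Gamma)^2M^{2N-2}dz\,\frac{dt'}{T'}\preceq1.
\]
By \eqref{L2}, \eqref{ab} and $sv^0\lesssim T$, the contribution of $I_j$ to the bracket is $\preceq T(T^{n-1}U)^{-1/2}$, where $T\sim2^jR$. This includes the boundary term. Since $U\ge R^{1-\sigma_0}(T/V^2)^{\sigma_0}$ and $n\ge3$, the contribution is at most
\[
C\,2^{C_0\epsilon_0j}\,2^{-\sigma_0j/2}\,V^{\sigma_0}R^{1-n/2}.
\]
The sum over $j$ converges if $C_0\epsilon_0\le\sigma_0/4$. This completes the proof of Proposition \ref{beam}.

\section{Application to the Vlasov-Nordstr\"om system}\label{appl}
\subsection{Structure of the proof}
We first prove Theorem \ref{main} for data in $C_c^\infty$, with uniform constants, and with $\|f_0\|_0\le1$. Such data have a smooth local solution, with compact support at each time. It can be continued as long as $\|\partial\phi\|_{W^{1,\infty}}$ stays bounded. Indeed, this norm controls the support of $f$ and $\|f\|_{W^{1,\infty}}$, and the usual tame $H^m$ energy estimates then close.

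The local energy inequality gives, for $T\ge1+t$,
\begin{equation}\label{free}
\sum_{|\alpha|\le N}\|\partial Z^\alpha\lin(t)\|_{L^2(|x|\le T)}\lesssim\sum_{R\le4T}R^{n/2-1}\mathcal A(R).
\end{equation}
Let $\varepsilon_0$ be a small multiple of $\epsilon_0$. Since $n>2$, we can fix $R_1$ so that the left side is at most $\frac14\epsilon_0T^{n/2-1}$ for $T\ge R_1$. If $\|\phi\|_0\le\varepsilon_0$, we take $R_1=2$.

Let $\chi$ be a cutoff equal to $1$ for $|x|\le1$ and supported in $|x|\le2$. Write $f=f^{\rm in}+f^{\rm out}$, where both parts solve \eqref{vlasov} and $f^{\rm in}$ has data $\chi(x/R_1)f_0$. We assume \eqref{B} on $[0,t_1]$ and prove \eqref{energy} there.

\subsection{Estimates on the initial data}
Let $W_k=1+\sum_{j=2}^k\mathfrak m_j^{(k-1)/(j-1)}$. By Young's inequality, $W_iW_j\lesssim W_{i+j-1}$. By the Sobolev inequality, $\mathfrak m_1\le C$ and, for admissible $(k,p)$,
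\begin{equation}\label{W}
\|W_k\|_{L^p(\jb x\sim R)}\le CR^{n/p}.
\end{equation}

\begin{lemma}\label{data}
At $t=0$, for $1\le k\le N$,
\[
\sum_{|\alpha|+|\beta|\le k}\jb x^{2+|\alpha|}\jb v^{q+|\beta|}|\partial_{t,x}^\alpha\partial_v^\beta f|+\sum_{|\alpha|\le k}\jb x^{1+|\alpha|}|\partial_{t,x}^\alpha\partial(\phi-\lin)|\le C\,\mathfrak f\,W_k.
\]
The same bound holds with $f^{\rm in}$ or $f^{\rm out}$ in place of $f$.
\end{lemma}
\begin{proof}
Argue by induction on $k$ and, for fixed $k$, on the number of time derivatives. After division by $v^0$, \eqref{vlasov} expresses $\partial_tf$ through $\nabla_xf$, $\partial\phi\,f$ and $\partial\phi\,\jb v\partial_vf$. The coefficients are symbols of order zero in $v$. A derivative of order $k-1$ of this expression contains products of $\partial^{j+1}\phi$, $j\le k-1$, with derivatives of $f$ of order at most $k-j$. Their weighted size is at most $CW_{\max(j,1)}\,\mathfrak fW_{k-j}\le C\mathfrak fW_k$. For the field, use $\partial_t^2(\phi-\lin)=\Delta(\phi-\lin)-\mu(f)$, the vanishing data of $\phi-\lin$, and $q>n-1$.
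\end{proof}

\subsection{The compact region}
The field may be large on the support of $f^{\rm in}$, so we treat $f^{\rm in}$ directly for $t\le\min(R_1,t_1)$. It is then supported in $|x|\le3R_1$. On this ball, \eqref{B} gives $\|g_k(t)\|_{L^p}\le C$ for admissible $(k,p)$; in particular $g_1\le C$. The flow therefore changes $\jb v$ and $dx\,dv$ by bounded factors.

Let $\mathfrak F_k=\sum_{|\alpha|+|\beta|\le k}\jb v^{q+|\beta|}|\partial_{t,x}^\alpha\partial_v^\beta f^{\rm in}|$. Commuting \eqref{vlasov} gives, along the characteristics,
\[
\Big|\frac d{dt}\mathfrak F_k\Big|\le C\mathfrak F_k+C\sum_{j=2}^kg_j\,\mathfrak F_{k+1-j}.
\]
By induction and Lemma \ref{data}, $\mathfrak F_k\le C\|f_0\|_0\widetilde W_k$. Here $\widetilde W_k$ is defined like $W_k$, with $\mathfrak m_j(y)+\int g_j\,dt$ in place of $\mathfrak m_j$. Hence, for admissible $(k,p)$,
\begin{equation}\label{in}
\|\mathfrak F_k(t)\|_{L^p_{x,v}(v^0\sim V)}\le C\|f_0\|_0V^{n/p}.
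\end{equation}
We sum over $V$, using $q>n-1$. This bounds $Z^\alpha\mu(f^{\rm in})$ by $C\|f_0\|_0$, in $L^2$ for $|\alpha|\le N$ and in $L^\infty$ for $|\alpha|\le N_0$. It also bounds $\mu(|f^{\rm in}|)$.

\subsection{Energy estimates for the wave equation}
Apply \eqref{rep} to $f^{\rm out}_\lambda$ with $t_0=0$, and to $f^{\rm in}_\lambda$ with $t_0=R_1$. Insert a smooth dyadic partition of unity in $(y,w)$, independent of $\lambda$. For $f^{\rm out}$, use $R/2\le|y|\le2R$ with $R\ge R_1$. For $f^{\rm in}$, use the single value $R=R_1$.

By \eqref{lam}, Lemma \ref{data}, \eqref{W} and \eqref{in}, each piece has the form
\begin{equation}\label{piece}
C\|f_0\|_\delta\,R^{n-2-\delta}V^{n-1-q}\,\PP_\lambda[ae^\varphi],
\end{equation}
with $a$ as in Proposition \ref{beam}. Now $\square Z^k(\phi-\lin)=\partial_\lambda^k\mu(f_\lambda)|_{\lambda=0}$. So $Z^k(\phi-\lin)$ is the sum of three contributions, which we estimate in the energy norm on $|x|\le T$, $T\ge1+t$.
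\begin{itemize}
\item The free wave with the same data. By Lemma \ref{data} and \eqref{W}, it contributes at most $C\|f_0\|_\delta\Sigma_{n/2-1-\delta}(T)$.
\item The wave generated by $f^{\rm in}$ before time $R_1$. By \eqref{in}, it contributes at most $C\|f_0\|_0$.
\item The waves generated by the beams. Each is supported in $t+r\ge R/2$, so only $R\le4T$ matters. By Proposition \ref{beam}, they contribute at most
\[
C\|f_0\|_\delta\sum_{R\le4T}R^{n/2-1-\delta}\sum_VV^{n-1-q+\sigma_0}\log^2(2+V).
\]
\end{itemize}
The sum over $V$ converges. This proves \eqref{energy} on $[0,t_1]$.

Take $\epsilon\equiv\epsilon_0$ and $\delta=0$. If $\varepsilon_1$ is small, \eqref{energy} and \eqref{free} give \eqref{B} with $\epsilon_0/2$ in place of $\epsilon_0$. The same holds at $t=0$, by Lemma \ref{data}. By continuity, \eqref{B} holds as long as the solution exists. By \eqref{KSp}, it bounds $\|\partial\phi\|_{W^{1,\infty}}$. So the solution is global, and the first item of Theorem \ref{main} is proved. The second follows from the first, \eqref{free} and \eqref{KSp}.

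\subsection{Decay of the velocity averages}
Let $|\alpha|<N_0$. The part $f^{\rm in}$ before time $R_1$ was bounded above. By \eqref{piece} and Proposition \ref{beam}, the rest of $\mu(|f|)+|Z^\alpha\mu(f)|$ is at most
\[
C\|f_0\|_\delta\sum_{R,V}R^{n-2-\delta}V^{n-1-q}\,\frac{L^{C_0}}{T^{n-1}U}.
\]
The sum is over the beams which pass through the point, so $T\sim\tau_+$ and $R\lesssim\tau_+$.

For $\delta=0$, use $U\ge R^{1-\sigma_0}(T/V^2)^{\sigma_0}$ and $2\sigma_0<q-n+1$. The sum is then at most
\[
C\tau_+^{-2}\sum_{R\lesssim\tau_+}(R/\tau_+)^{n-3+\sigma_0-C_0\epsilon_0}\le C\tau_+^{-2}.
\]
This is the third item.

Suppose that $\|\phi\|_\delta+\|f_0\|_\delta<\infty$ with $\delta>0$. By \eqref{energy} and \eqref{free}, \eqref{B} holds with $\epsilon(T)=\min(\epsilon_0,C'T^{-\min(\delta,1/4)})$. For this choice $L\le C'$. On the support of a beam, we then have $C'U\ge(T/V^2)^\sigma(R+\tau_-)^{1-\sigma}$, which gives \eqref{sharp}. The $L^2$ estimate follows in the same way from the second item of Proposition \ref{beam} and $U\ge T/V^2$.

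\subsection{General data and uniqueness}\label{uniq}
For general data, mollify
\[
\chi(x/j)(\phi_0-\bar\phi_j),\qquad\chi(x/j)\phi_1,\qquad\chi(x/j)\chi(v/j)f_0,
\]
where $\bar\phi_j$ is the mean of $\phi_0$ on $j\le|x|\le2j$. The norms $\|f_0\|_\delta$ grow by at most a constant factor. By Poincar\'e's inequality, the new $\mathcal A(R)$ is $O(\max_{R/4\le R'\le4R}\mathcal A(R'))$. After decreasing $\varepsilon_0$ and $\varepsilon_1$, our estimates thus hold uniformly in $j$.

The system is unchanged if we add the constant $\bar\phi_j$ back to $\phi$. Since $N-1>n/2$, the energy bounds make the fields precompact in $C^2_{\rm loc}$. Along a subsequence, the characteristics and the distribution functions then converge in $C^1_{\rm loc}$. The bound $|f|\le C\jb v^{-q}$ is locally uniform in $(t,x)$, so we can pass to the limit in $\mu(f)$. The estimates persist in the limit.

Finally, let $(\phi,f)$ and $(\phi',f')$ be solutions in $C^2\times C^1$ with the same data on the base of a backward light cone. In this cone, $|dv/dt|\le C\jb v$, and the linearized flow in the variables $(\delta x,\delta v/\jb v)$ has bounded coefficients. Hence $|f|+\jb v|\partial_vf|\le C\jb v^{-q}$, and likewise for $f'$. Fix $q'\in(n-1,q)$, and consider on the sections of the cone
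\[
\int|\partial(\phi-\phi')|^2dx+\iint\jb v^{2q'-n}|f-f'|^2dv\,dx.
\]
Since $q'>n-1$, the second term controls $\|\mu(f-f')\|_{L^2}^2$. Since $q'<q$, the first controls the source in the equation for $f-f'$. The energy inequalities and Gr\"onwall's lemma show that this quantity vanishes. This completes the proof of Theorem \ref{main}.

\section{Sharpness of the assumptions}\label{sharpness}
We prove Theorem \ref{opt}, using the variables $\pi,H,F$ of Section \ref{sym}. In these variables, $\mu(f)=e^{2\phi}\int F\,d\pi/H$.

\subsection{Slower decay}
The norms increase with $\delta$, so we may assume that $-1<\delta<0$. Take smooth data with $f_0\in C_c^\infty$, $\phi_1=0$ and $|\partial^\alpha\nabla\phi_0|\le C_\alpha\jb x^{1-n-|\alpha|}$. After the rescaling \eqref{scaling}, their norm $\|\phi\|_\delta+\|f_0\|_\delta$ is at most $CR^\delta$, which tends to $0$. It therefore suffices to give one example of each kind.

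\emph{Blow-up.} Blow-up for a source of the wrong sign was observed in \cite{CR}. Let $F=-\Psi(|\pi|)$, with $0\le\Psi\in C_c^\infty(1,2)$ and $\Psi\not\equiv0$. Let $\phi=\phi(t)$ solve
\[
\phi''=e^{2\phi}\int\Psi(|\pi|)\frac{d\pi}H,\qquad\phi(0)=\phi'(0)=0.
\]
This is a spatially homogeneous solution. Since $\phi''\ge ce^\phi$ for some $c>0$, it blows up at a finite time $t_*$. Cut off $f_0$ outside $|x|\le2t_*$. By Section \ref{uniq}, any classical solution agrees with the homogeneous one at $x=0$ for $t<t_*$, so it cannot be global.

\emph{Static solutions.} For $n=3$ such solutions go back to \cite{Ca1}; we need smooth ones in every dimension. Let $F=\Psi(H)$, with $\Psi$ smooth, positive on $[0,1)$ and zero on $[1,\infty)$. The system reduces to $\Delta\phi=g(\phi)$. Here $g$ is smooth, $0<g(\phi)\le Ce^{2\phi}$ for $\phi<0$, and $g=0$ for $\phi\ge0$. The radial solution with $\phi(0)=-A$ is global and increasing. We claim that it crosses $0$ if $A$ is large.

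Suppose not. Since $r^{n-1}\phi'$ increases, $r\phi'(r)\le(n-2)|\phi(r)|$. Also $\phi$ tends to $0$, as otherwise $g(\phi)$ would be bounded below and $\phi$ would be unbounded. Let $\phi(r_1)=-2$ and $\phi(r_2)=-1$. The bound $g\le Ce^{2\phi}$ gives $r_1\ge ce^A$. The bound on $r\phi'$ gives $r_2\ge(1+c)r_1$. Since $g(\phi)\ge c$ on $[r_1,r_2]$, we get $\phi'(r_2)\ge cr_2$. Here the constants $c>0$ are independent of $A$. For large $A$, this contradicts $r_2\phi'(r_2)\le n-2$.

So $\phi$ is radial and harmonic outside a ball, and $f\in C_c^\infty$, as required.

\subsection{Large fields at infinity}
Suppose that \eqref{energy} holds with $\delta=0$ for the data in the second item. With \eqref{free} and \eqref{KSp}, it gives $|\partial\phi|\le C(\tau_+\tau_-)^{-1/2}$. Integrate this bound from $(t,x)$, first radially out to radius $3\tau_+$ and then down to $t=0$. We find $|\phi-a\log\tau_+|\le C$.

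The particle number $\iint F\,d\pi\,dx$ is conserved and positive, and $H\ge e^\phi\ge ct^a$. So the energy of the particles at time $t$ is at least $c't^a$, and it lies in $|x|\le t+C$. On the other hand, $\frac12|\partial\phi|^2+\int HF\,d\pi$ is a conserved density. Its flux $-\partial_t\phi\nabla_x\phi+\int\pi F\,d\pi$ is bounded by the density, since $F\ge0$. The energy in $|x|\le t+C$ is therefore at most the initial energy in $|x|\le2t+C$, which is at most $C(1+t)^{n-2}$. This is impossible for $a>n-2$.

\appendix
\section{A maximal estimate}\label{app}
We prove \eqref{max}. For $|v|\le1$, the symbols \eqref{mult} are smooth in $v$, uniformly in $\omega$. The Sobolev inequality in $v$ and Plancherel's theorem treat this range.

Now let $v=(\jb\rho,\rho e)$, with $e\in\mathbb S^{n-1}$ and $\rho\in[V,2V]$. Any $\zeta$ with $|\zeta|_v\le1$ is a combination, with bounded coefficients, of
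\[
v,\qquad(\rho,\jb\rho e),\qquad e_i-e^i(0,e)\quad(1\le i\le n).
\]
So we may take $\zeta,\zeta'$ from this list. Let $\varpi=V^{-1}+|\omega-e|$ and $d=\jb\rho-\rho\,\omega\cdot e\sim V\varpi^2$. The products of $\mathbf n$ with the listed vectors are
\[
-d,\qquad\jb\rho\,\omega\cdot e-\rho,\qquad\omega^i-(\omega\cdot e)e^i.
\]
We have $\omega\cdot e=1-\frac12|\omega-e|^2$ and $V\varpi\ge1$. Hence, for $j\le1$, the derivative $(\rho\partial_\rho)^j\nabla_e^\beta$ of each of these functions is $O(d\,\varpi^{-|\beta|})$. It follows that $|(\rho\partial_\rho)^j\nabla_e^\beta m|\lesssim\varpi^{-|\beta|}$ for $|\beta|\le n$.

Split $m=\sum_\vartheta m_\vartheta$ smoothly into $O(\log(2+V))$ pieces, with $\vartheta\in[V^{-1},1]$ dyadic and $m_\vartheta$ supported where $\varpi\sim\vartheta$. Apply the Sobolev inequality in $\rho$, and in $e$ on caps of radius $\vartheta$:
\[
\sup_{\rho,e}|m_\vartheta(D)\chi|^2\lesssim\vartheta^{1-n}\sum_{j\le1,\ |\beta|\le n}\iint\big|(\rho\partial_\rho)^j(\vartheta\nabla_e)^\beta m_\vartheta(D)\chi\big|^2\,de\,\frac{d\rho}\rho.
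\]
Integrate in $x$ and use Plancherel's theorem. For fixed $\omega$, the differentiated symbol is bounded and is supported on a set of $e$ of measure $O(\vartheta^{n-1})$. So the supremum has $L^2$ norm $O(\|\chi\|_{L^2})$. Summing over $\vartheta$ and over $V\le W$ gives \eqref{max}.

\end{document}
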